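\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Gal}{\operatorname{Gal}(K/k)}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}

\numberwithin{equation}{section}

\begin{document}

\title[Equivalences of noncommutative projective lines]{An elementary classification of equivalences between arithmetic noncommutative projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

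\begin{abstract}
Let $K/k$ be a finite field extension. Nyman proved, for $k$ perfect of characteristic not two, that a $k$-linear equivalence between arithmetic noncommutative projective lines over $K$ factors as a twist, a bimodule isomorphism and a shift, and he determined the uniqueness of the factors. We give a short proof, valid for every $k$, which starts from the definition of the noncommutative symmetric algebra and uses only linear algebra and the formal properties of quotient categories. The same argument yields integrality, the splitting of vector bundles, the classification of the lines, and their automorphism groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We fix a field $k$ and a finite extension $K$ of $k$. To a $k$-central $K$-$K$-bimodule $V$ of dimension two on each side, Van den Bergh \cite{vdb} attaches a $\mathbb{Z}$-algebra $\Sym(V)$, its noncommutative symmetric algebra. The category $\PP(V)={\sf Proj}\,\Sym(V)$ is called an \emph{arithmetic noncommutative projective line}. Our aim is to give an elementary proof of Nyman's classification of the equivalences between these categories.

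Three kinds of equivalence enter the statement; they are defined in Section \ref{section.canonical}. An integer $i$ gives a shift $[i]:\PP(V)\rightarrow\PP(V^{i*})$, where $V^{i*}$ is the $i$th iterated dual of $V$. A bimodule isomorphism $\phi:V\rightarrow W$ gives an equivalence $\Phi:\PP(V)\rightarrow\PP(W)$. A pair $\delta,\epsilon\in\Gal$ gives a twist $T_{\delta,\epsilon}:\PP(V)\rightarrow\PP(K_{\delta^{-1}}\otimes V\otimes K_{\epsilon})$. Here $K_\sigma$ is $K$ with the bimodule structure $a\cdot x\cdot b=ax\sigma(b)$.

\begin{thm}\label{thm.main}
For every $k$-linear equivalence $F:\PP(V)\rightarrow\PP(W)$ there are $i\in\mathbb{Z}$, $\delta,\epsilon\in\Gal$ and a bimodule isomorphism $\phi:K_{\delta^{-1}}\otimes V\otimes K_{\epsilon}\rightarrow W^{i*}$ such that
$$
F\cong[-i]\circ\Phi\circ T_{\delta,\epsilon}.
$$
The isomorphism class of $F$ determines $i$, $\delta$ and $\epsilon$. If $\phi'$ is a second bimodule isomorphism with the same source and target as $\phi$, then $\Phi\cong\Phi'$ if and only if there are $a,b\in K^{\times}$ with $\phi'\phi^{-1}(w)=awb$ for all $w\in W^{i*}$.
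\end{thm}

This is \cite[Theorem 6.9]{nyman}, where $k$ is assumed to be perfect of characteristic different from two. We also recover the other results announced in the introduction of \cite{nyman}: integrality and the splitting of vector bundles (Corollary \ref{cor.integral}), the classification of the lines (Theorem \ref{thm.lines} and Corollary \ref{cor.lines}), and the computation of their automorphism groups (Theorem \ref{thm.aut}).

Any proof has two tasks. The first is to recognize the line bundles from the category alone. In \cite{nyman} this is done by proving that $\Sym(V)$ is a domain and passing to a graded ring of fractions, using noetherianity, global dimension and local cohomology. Chan and Nyman later gave two proofs of the splitting theorem for more general bimodules. The one in \cite{species} follows a study of normal elements and Auslander regularity. The shorter one in \cite{rep} rests on a derived equivalence with a bimodule species, Minamoto's $t$-structure and Polishchuk's ampleness theorem. We replace this machinery by a dimension count. For a module of twisted global sections, the second difference of the Hilbert function counts minimal generators. Hence a minimal free cover has the same Hilbert function as the module, and is an isomorphism (Proposition \ref{prop.free}).

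The second task is to describe the isomorphisms $\Sym(V)\rightarrow\Sym(W)$, which may act by a different field automorphism in each degree. In \cite{nyman} these automorphisms are shown to be $2$-periodic by a case analysis involving the structure of $V$ and $V\otimes V^{*}$, and this is where the characteristic is restricted. We read off from the defining relation that an isomorphism is determined, up to rescaling, by its restriction to $V$ (Lemma \ref{lemma.rigid}). No classification of bimodules is needed.

Closely related results over arbitrary fields come from the theory of noncommutative curves of genus zero. Kussin describes the automorphism group of such a curve through its underlying bimodule \cite[Proposition 5.1.4]{kussin}, and Nyman decides when two such curves are equivalent \cite[Theorem 4.1]{witt}. These results allow division algebras in place of $K$ and rely on Auslander--Reiten theory. Our contribution is therefore the proof rather than the generality.

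Several ingredients are borrowed. Lemma \ref{lemma.euler} is due to Van den Bergh \cite{vdb}, and the induction that proves it is from \cite[Section 3.3]{species}. The plan of splitting a bundle by showing that its module of sections is free is used in \cite{nyman}, where it is credited to S. P. Smith. On the commutative projective line, it is classical that second differences of $h^0$ give the splitting type. Recovering an algebra from its ${\sf Proj}$ goes back to \cite{az}, and both this and a degree-by-degree rescaling occur in \cite[Section 5]{nyman}. We prove everything we use from these sources. The proof of Theorem \ref{thm.main} quotes only the facts about quotient categories listed in Section \ref{section.sections}.

{\it Notation and conventions:} $\Gal$ is the group of $k$-automorphisms of $K$; the extension need not be Galois. A tensor product without a subscript is over $K$. We write $\dim$ for $k$-dimension divided by $[K:k]$, which computes both left and right $K$-dimensions. The letters $V$ and $W$ stand for $K\otimes_kK$-modules with $\dim=2$. Modules over a $\mathbb{Z}$-algebra are graded right modules. Primes mark objects built from $W$ instead of $V$.

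\section{The noncommutative symmetric algebra}

\subsection{Duals and relations}
The right dual $V^{*}=\Hom_K(V_K,K)$ and the left dual ${}^{*}V=\Hom_K({}_KV,K)$ are bimodules, the action in both cases being
\begin{equation}\label{eqn.dual}
(a\psi b)(v)=\psi(bva).
\end{equation}
Put $V_0=V$, $V_{i+1}=V_i^{*}$ for $i\geq0$, and $V_i={}^{*}V_{i+1}$ for $i<0$. We also write $V^{i*}$ for $V_i$. Each $V_i$ has dimension two, and evaluation gives bimodule maps
$$
\langle-,-\rangle:V_{i+1}\otimes V_i\rightarrow K
$$
which identify $V_{i+1}$ with $V_i^*$ and $V_i$ with ${}^*V_{i+1}$. A right basis $x_1,x_2$ of $V_i$ and a left basis $y_1,y_2$ of $V_{i+1}$ are \emph{dual} if the matrix $(\langle y_\alpha,x_\beta\rangle)$ is the identity. Either basis may be prescribed. Set
$$
q_i=x_1\otimes y_1+x_2\otimes y_2\in V_i\otimes V_{i+1}.
$$
The isomorphism $V_i\otimes V_{i+1}\rightarrow\End((V_i)_K)$, $x\otimes y\mapsto x\langle y,-\rangle$, sends $q_i$ to the identity, and sends both $aq_i$ and $q_ia$ to left multiplication by $a$. So $q_i$ is independent of the bases and commutes with $K$.

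The algebra $A=\Sym(V)=\bigoplus_{i\leq j}A_{ij}$ is the quotient of the tensor $\mathbb{Z}$-algebra with $A_{ii}=K$ and $A_{i,i+1}=V_i$ by the ideal generated by the $q_i$. An $A$-module is a sequence of right $K$-spaces $M_n$ with multiplications $M_n\otimes V_n\rightarrow M_{n+1}$ under which the $q_n$ act as zero. We put $P_i=\bigoplus_jA_{ij}$, so that $\Hom(P_i,M)=M_i$.

\subsection{The Euler complex}
For a module $M$ and dual bases of $V_n$ and $V_{n+1}$, consider the complex
$$
C_n(M):\qquad 0\longrightarrow M_n\longrightarrow M_{n+1}^{\oplus2}\longrightarrow M_{n+2}
$$
with maps $m\mapsto(mx_1,mx_2)$ and $(m_1,m_2)\mapsto m_1y_1+m_2y_2$. The basis $y_1,y_2$ identifies the middle term with $M_{n+1}\otimes V_{n+1}$, and the maps become multiplication by $q_n$ and the module action. Thus the choice of bases is immaterial. The image of the last map is $M_{n+1}V_{n+1}$; exactness of $C_n(M)$ does not require this map to be onto.

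\begin{lemma}\label{lemma.euler}
The complex $C_n(P_i)$ is exact for all $i$ and $n$. Its last map is onto unless $n+2=i$, when the cokernel is $K$. Consequently $\dim A_{in}=n-i+1$ for $n\geq i$.
\end{lemma}

\begin{proof}
If $n+2\leq i$, the terms $A_{in}$ and $A_{i,n+1}$ vanish and the assertions about $C_n(P_i)$ are clear. If $n+2>i$, the presentation of $A$ says that $A_{i,n+2}$ is the cokernel of $A_{in}\rightarrow A_{i,n+1}^{\oplus2}$.

For injectivity of this map, we show by induction on $n\geq i$ that $ax\neq0$ whenever $a\in A_{in}$ and $x\in V_n$ are nonzero. This is clear for $n=i$. Assume it for $n$, and let $by=0$ with $b\in A_{i,n+1}$ and $0\neq y\in V_{n+1}$. Choose dual bases with $y_1=y$. By exactness in the middle, $(b,0)=(ax_1,ax_2)$ for some $a\in A_{in}$. Now $ax_2=0$ forces $a=0$, so $b=0$.

The formula for $\dim A_{in}$ follows by induction from the exact sequences.
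\end{proof}

\subsection{Modules of sections}\label{section.sections}
A module is \emph{torsion} if each homogeneous element generates a submodule that vanishes in large degrees. As $A$ is generated in degree one and its components are finite dimensional, the torsion modules form a localizing subcategory of the category ${\sf Gr}\,A$ of all modules. The quotient category is $\PP(V)$. We use the following standard facts \cite[Chapter III]{gabriel}. The quotient functor $\pi$ is exact and has a right adjoint $\omega$. The counit $\pi\omega\rightarrow{\sf id}$ is an isomorphism, and the unit $M\rightarrow\omega\pi M$ has torsion kernel and cokernel. Finally, $\PP(V)$ is a Grothendieck category generated by the objects $\cP_i:=\pi P_i$. By adjunction,
$$
(\omega\cM)_n=\Hom(\cP_n,\cM),
$$
with $A$ acting by composition.

\begin{lemma}\label{lemma.saturated}
\begin{enumerate}
\item For every object $\cM$ of $\PP(V)$ and every $n$, the complex $C_n(\omega\cM)$ is exact.
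\item If $C_n(M)$ is exact for all $n\geq n_0$, then $M\rightarrow\omega\pi M$ is bijective in all degrees $n\geq n_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The presentation of $A$ shows that the sequence $P_{n+2}\rightarrow P_{n+1}^{\oplus2}\rightarrow P_n$, with maps $p\mapsto(y_1p,y_2p)$ and $(p_1,p_2)\mapsto x_1p_1+x_2p_2$, is exact in the middle. Its cokernel is concentrated in degree $n$. Hence $\cP_{n+2}\rightarrow\cP_{n+1}^{\oplus2}\rightarrow\cP_n\rightarrow0$ is exact, and applying $\Hom(-,\cM)$ gives (1).

For (2), note that a torsion module which is nonzero in some degree $\geq n_0$ has a nonzero element of some degree $n\geq n_0$ that is killed by $V_n$. The kernel of the unit has no such element, since $M_n\rightarrow M_{n+1}^{\oplus2}$ is injective. So we may regard $M_{\geq n_0}$ as a submodule of $\omega\pi M$. Suppose that $n\geq n_0$ and that $s\in(\omega\pi M)_n$ satisfies $sV_n\subset M_{n+1}$. Then $(sx_1,sx_2)\in M_{n+1}^{\oplus2}$ maps to zero in $M_{n+2}$, so it equals $(mx_1,mx_2)$ for some $m\in M_n$. By (1), $s=m$. Thus the cokernel has no such element either.
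\end{proof}

The two lemmas give $\omega\cP_i=P_i$, and therefore
\begin{equation}\label{eqn.hom}
\Hom(\cP_j,\cP_i)=A_{ij},
\end{equation}
with composition corresponding to multiplication. In particular $\End\cP_i=K$, and the $\cP_i$ are indecomposable and pairwise nonisomorphic.

\section{Vector bundles}

In this section we characterize the $\cP_i$ in categorical terms. An object will be called \emph{split} if it is a direct sum of objects $\cP_i$.

\subsection{The splitting theorem}

\begin{prop}\label{prop.free}
Suppose the components of $M=\omega\cM$ are finite dimensional and vanish in all sufficiently negative degrees. Then $M$ is a direct sum of modules $P_i$, and so $\cM$ is split.
\end{prop}

\begin{proof}
Let $g_n=\dim(M_n/M_{n-1}V_{n-1})$. Lifting bases of these quotients gives a map $L=\bigoplus_nP_n^{\oplus g_n}\rightarrow M$, which is onto by induction on the degree. By Lemma \ref{lemma.saturated}(1) and Lemma \ref{lemma.euler},
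$$
\dim M_n-2\dim M_{n-1}+\dim M_{n-2}=g_n=\dim L_n-2\dim L_{n-1}+\dim L_{n-2}.
$$
Both modules vanish for $n\ll0$, so $\dim L_n=\dim M_n$ for all $n$. Hence $L\rightarrow M$ is an isomorphism.
\end{proof}

\begin{cor}\label{cor.sub}
\begin{enumerate}
\item A subobject of a split object with $r<\infty$ summands is split with at most $r$ summands.
\item $\cP_i$ is noetherian, and its proper quotients have finite length.
\item $\cP_i$ has no simple subobject.
\item If $\cM$ has no simple subobject, every nonzero map $\cP_i\rightarrow\cM$ is monic.
\end{enumerate}
\end{cor}

\begin{proof}
If $\cN$ is a subobject as in (1), then $\omega\cN$ embeds in a sum of $r$ modules $P_i$, so Proposition \ref{prop.free} applies. There are at most $r$ summands because $\dim(\omega\cN)_n\leq rn+O(1)$ as $n\rightarrow\infty$.

By (1) and (\ref{eqn.hom}), a nonzero subobject of $\cP_i$ is isomorphic to $\cP_j$ for some $j\geq i$, and a strictly larger subobject has strictly smaller $j$. So a chain of subobjects containing the given one has at most $j-i+1$ members. This proves (2).

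For (3), it suffices by (1) to see that no $\cP_j$ is simple. Take a nonzero map $P_{j+1}\rightarrow P_j$. Its cokernel is cyclic and, by a dimension count, nonzero in every degree $\geq j$, so it is not torsion. Thus the image of $\cP_{j+1}\rightarrow\cP_j$ is nonzero and proper.

Finally, the image of a nonzero, nonmonic map from $\cP_i$ has finite length by (2), so it contains a simple object. This proves (4).
\end{proof}

\begin{thm}\label{thm.split}
An object of $\PP(V)$ is noetherian and has no simple subobject if and only if it is a finite direct sum of objects $\cP_i$.
\end{thm}

\begin{proof}
Such sums have both properties by Corollary \ref{cor.sub}. Conversely, let $\cM$ have both properties. We check the hypotheses of Proposition \ref{prop.free} for $M=\omega\cM$.

Since $\cM$ is noetherian, Corollary \ref{cor.sub}(1) gives an exact sequence
$$
0\rightarrow\cL_1\rightarrow\cL_0\rightarrow\cM\rightarrow0
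$$
with $\cL_0$ and $\cL_1$ split with finitely many summands. Put $N=\omega\cL_0/\omega\cL_1$, so that $\pi N\cong\cM$. For $n\gg0$, the complexes $C_n(\omega\cL_0)$ and $C_n(\omega\cL_1)$ are short exact sequences by Lemma \ref{lemma.euler}, hence so is their quotient $C_n(N)$. By Lemma \ref{lemma.saturated}(2), $M_n\cong N_n$ is finite dimensional for $n\gg0$. Since $M_n$ embeds in $M_{n+1}^{\oplus2}$, every $M_n$ is finite dimensional.

If $n\leq0$ and $M_n\neq0$, then $\cP_n$ embeds in $\cM$ by Corollary \ref{cor.sub}(4). So $P_n$ embeds in $M$, and $1-n=\dim A_{n0}\leq\dim M_0$. Thus $M_n=0$ for $n\ll0$. We conclude that $\cM$ is split, and there are finitely many summands because $\cM$ is noetherian.
\end{proof}

\begin{cor}\label{cor.shift}
For a $k$-linear equivalence $F:\PP(V)\rightarrow\PP(W)$, there is a unique integer $i$ such that $F\cP_j\cong\cP'_{j+i}$ for all $j$.
\end{cor}

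\begin{proof}
The $\cP_j$ are exactly the indecomposable noetherian objects without a simple subobject. So $F\cP_j\cong\cP'_{f(j)}$ for a unique $f(j)$. By (\ref{eqn.hom}), $\dim A'_{f(j),f(j+1)}=\dim A_{j,j+1}=2$, whence $f(j+1)=f(j)+1$.
\end{proof}

\subsection{Integrality}
This subsection is not needed for Theorem \ref{thm.main}. Following \cite{smith}, a locally noetherian category is \emph{integral} if it has an indecomposable injective $\cE$ such that $\End\cE$ is a division ring and every object is a subquotient of a direct sum of copies of $\cE$. The \emph{rank} of $\cM$ is then the dimension of $\Hom(\cM,\cE)$ over $\End\cE$. A \emph{vector bundle} is a noetherian object with no nonzero subobject of rank zero, and a \emph{line bundle} is a vector bundle of rank one.

\begin{cor}\label{cor.integral}
The category $\PP(V)$ is integral. Its line bundles are the pairwise nonisomorphic objects $\cP_i$, and its vector bundles are their finite direct sums.
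\end{cor}

\begin{proof}
We use Corollary \ref{cor.sub} throughout. By (2), $\PP(V)$ is locally noetherian. By (1), any two nonzero subobjects of $\cP_i$ meet, and by (3) and (4), $\cP_j$ embeds in $\cP_i$ for $j\geq i$. So all the $\cP_i$ have the same injective hull $\cE$. Any two nonzero subobjects of $\cE$ meet, so $\cE$ is indecomposable, and $\cE$ has no simple subobject. Since the $\cP_i$ generate, every object is a subquotient of a sum of copies of $\cE$.

If $f\in\End\cE$ has nonzero kernel, then no composite $\cP_i\rightarrow\cE\overset{f}{\rightarrow}\cE$ is monic. By (4) all these composites vanish, so $f=0$. A nonzero $f$ is therefore monic, hence split monic, hence invertible. This proves integrality.

Simple objects have rank zero, so vector bundles are split by Theorem \ref{thm.split}. Conversely, a finite sum of $\cP_i$'s embeds in a finite sum of copies of $\cE$, and so is a vector bundle. Lastly, $\cP_i$ has rank one because every map $\cP_i\rightarrow\cE$ extends to an endomorphism of $\cE$.
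\end{proof}

\section{Canonical equivalences}\label{section.canonical}

\subsection{Shifts}
The pairings identify $V_{i+j}$ with $(V^{i*})_j$, and hence $A_{i+j,i+l}$ with $\Sym(V^{i*})_{jl}$. The rule $M[i]_j=M_{i+j}$ thus defines an equivalence $[i]:\PP(V)\rightarrow\PP(V^{i*})$, with inverse $[-i]$. It lowers the index of each $\cP_j$ by $i$. We call a $k$-linear equivalence \emph{shift-free} if its integer in Corollary \ref{cor.shift} is zero.

\subsection{Isomorphisms of symmetric algebras}
Let $A'=\Sym(W)$. By an \emph{isomorphism} $h:A\rightarrow A'$ we mean a family of $k$-linear bijections $A_{ij}\rightarrow A'_{ij}$ that preserves products. It need not be $K$-linear. A \emph{rescaling} of $h$ is an isomorphism of the form
$$
x\mapsto c_ih(x)c_j^{-1}\qquad(x\in A_{ij}),
$$
where $(c_i)_{i\in\mathbb{Z}}$ is a sequence in $K^\times$.

An additive bijection $\psi:V\rightarrow W$ is \emph{semilinear of type} $(\sigma_0,\sigma_1)\in\Gal^2$ if $\psi(avb)=\sigma_0(a)\psi(v)\sigma_1(b)$. The map $\psi$ determines its type. We say $\psi$ and $\psi'$ are \emph{proportional} if $\psi'(v)=a\psi(v)b$ for some fixed $a,b\in K^\times$; they then have the same type. The restriction of an isomorphism $h$ to $A_{01}=V$ is semilinear, and its type is the pair of restrictions of $h$ to $A_{00}$ and $A_{11}$.

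\begin{lemma}\label{lemma.rigid}
Every semilinear bijection $\psi:V\rightarrow W$ extends to an isomorphism $A\rightarrow A'$. Two isomorphisms are rescalings of each other if and only if their restrictions to $V$ are proportional.
\end{lemma}

\begin{proof}
Extend the type of $\psi$ to a sequence with $\sigma_{i+2}=\sigma_i$. Starting from $\psi_0=\psi$, the rule
$$
\langle\psi_{i+1}(y),\psi_i(x)\rangle=\sigma_{i+1}(\langle y,x\rangle)
$$
defines, recursively in both directions, bijections $\psi_i:V_i\rightarrow W_i$. They are semilinear of type $(\sigma_i,\sigma_{i+1})$ because $\langle ayb,xc\rangle=a\langle y,bx\rangle c$. They carry dual bases to dual bases, hence $q_i$ to $q_i'$. So the $\sigma_i$ and $\psi_i$ define an isomorphism.

Rescaling multiplies the restriction to $V$ by $c_0$ on the left and $c_1^{-1}$ on the right, and these scalars are arbitrary. It therefore remains to show that two isomorphisms which agree on $V$ are rescalings of each other. Equivalently, we must rescale to the identity an automorphism $g$ of $A$ that is the identity on $V_0$.

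Suppose $g$ is the identity on $V_i$, and hence on $A_{ii}$ and $A_{i+1,i+1}$. The map $g\otimes g$ preserves the kernel $q_iK$ of $V_i\otimes V_{i+1}\rightarrow A_{i,i+2}$. So, for some $u\in K^\times$,
$$
x_1\otimes g(y_1)+x_2\otimes g(y_2)=q_iu=x_1\otimes y_1u+x_2\otimes y_2u.
$$
Thus $g(y_\alpha)=y_\alpha u$, and left linearity gives $g(y)=yu$ for all $y\in V_{i+1}$. Rescaling by $c_{i+2}=u$ alone makes $g$ the identity on $V_{i+1}$ and does not change it on any $V_j$ with $j\leq i$.

Symmetrically, if $g$ is the identity on $V_{i+1}$, then $(g\otimes g)(q_i)=uq_i$ for some $u\in K^\times$, and so $g(x)=ux$ on $V_i$. Rescaling by $c_i=u^{-1}$ corrects this without changing $g$ on any $V_j$ with $j>i$. Working outward from $V_0$, we choose each of $c_2,c_3,\ldots$ and $c_{-1},c_{-2},\ldots$ once. The resulting rescaling is the identity on every $V_j$, hence on $A$.
\end{proof}

\subsection{The functors $\Phi$ and $T_{\delta,\epsilon}$}
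An isomorphism $h:A\rightarrow A'$ turns an $A$-module $M$ into an $A'$-module $h_*M$ by the rule $m\cdot h(x)=mx$. This preserves torsion modules, so it induces a $k$-linear equivalence $h_*:\PP(V)\rightarrow\PP(W)$. The equivalence is shift-free, since $h$ itself is an isomorphism $h_*P_j\rightarrow P_j'$.

For a semilinear bijection $\psi$, we put $F_\psi=h_*$, where $h$ is any extension of $\psi$. Theorem \ref{thm.semilinear} will show that the choice of $h$ does not affect the isomorphism class of $F_\psi$. For a bimodule isomorphism $\phi$ we put $\Phi=F_\phi$. We also put $T_{\delta,\epsilon}=F_{t_{\delta,\epsilon}}$, where
$$
t_{\delta,\epsilon}:V\rightarrow K_{\delta^{-1}}\otimes V\otimes K_\epsilon,\qquad v\mapsto1\otimes v\otimes1,
$$
is semilinear of type $(\delta^{-1},\epsilon^{-1})$.

These are the functors of \cite[Section 4]{nyman}. There $\Phi$ is defined as $h_*$ for a particular extension of $\phi$. The twist is defined by $M_j\mapsto M_j\otimes K_{\zeta_j}$, where $\zeta_j$ is $\delta$ for even $j$ and $\epsilon$ for odd $j$. The maps $m\mapsto m\otimes1$ identify it with $h_*$ for the isomorphism $h(x)=1\otimes x\otimes1$, which extends $t_{\delta,\epsilon}$.

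\section{Classification of equivalences}

\begin{thm}\label{thm.semilinear}
The assignment $\psi\mapsto F_\psi$ induces a bijection from proportionality classes of semilinear bijections $V\rightarrow W$ to isomorphism classes of shift-free equivalences $\PP(V)\rightarrow\PP(W)$. It is compatible with composition.
\end{thm}

\begin{proof}
By Lemma \ref{lemma.rigid}, it suffices to show that $h\mapsto h_*$ induces a bijection from isomorphisms $A\rightarrow A'$, up to rescaling, to isomorphism classes of shift-free equivalences.

Given a shift-free $F$, choose isomorphisms $\theta_j:F\cP_j\rightarrow\cP_j'$. By (\ref{eqn.hom}), the formula
$$
h(x)=\theta_i\circ F(x)\circ\theta_j^{-1}\qquad(x\in A_{ij})
$$
defines an isomorphism $h:A\rightarrow A'$. Since $\Aut\cP_j'=K^\times$, varying the $\theta_j$ produces exactly the rescalings of $h$. An isomorphic functor produces the same class. If $F=g_*$ for an isomorphism $g:A\rightarrow A'$, and $\theta_j$ is induced by $g:g_*P_j\rightarrow P_j'$, then $h=g$.

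It remains to see that $F\cong h_*$ for every choice of the $\theta_j$. Consider the bijections
$$
\eta:\Hom(\cP_j,\cM)\rightarrow\Hom(\cP_j',F\cM),\qquad m\mapsto F(m)\circ\theta_j^{-1}.
$$
They are natural in $\cM$, and $\eta(mx)=\eta(m)h(x)$. So they form an isomorphism of functors $h_*\omega\cong\omega'F$. Applying $\pi'$ gives $h_*\cong F$.

Compatibility with composition follows from $(gh)_*=g_*h_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $i$ be the integer of Corollary \ref{cor.shift}. It is the only integer for which $[i]\circ F$ is shift-free, so it is the only one that can occur in a factorization. By Theorem \ref{thm.semilinear}, $[i]\circ F\cong F_\psi$ for a semilinear bijection $\psi:V\rightarrow W^{i*}$, unique up to proportionality. There is exactly one way to write $\psi=\phi\circ t_{\delta,\epsilon}$ with $\phi$ a bimodule isomorphism: $(\delta^{-1},\epsilon^{-1})$ must be the type of $\psi$, and $\phi=\psi\circ t_{\delta,\epsilon}^{-1}$. Hence
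$$
F\cong[-i]\circ F_\psi\cong[-i]\circ\Phi\circ T_{\delta,\epsilon}.
$$
Proportional maps have the same type, so $\delta$ and $\epsilon$ are unique. Finally, Theorem \ref{thm.semilinear} says that $\Phi\cong\Phi'$ if and only if $\phi$ and $\phi'$ are proportional, which is the stated condition.
\end{proof}

\section{Classification of noncommutative projective lines}

Let $R=K\otimes_kK$, let $I_V\subset R$ be the annihilator of $V$, and let $B_V=R/I_V$. The group $\Gal^2$ acts on $R$ by $\delta\otimes\epsilon$, and we write $\iota$ for the flip $a\otimes b\mapsto b\otimes a$.

\begin{lemma}\label{lemma.ann}
We have $V\cong B_V^{\oplus r}$ with $r\in\{1,2\}$. A semilinear bijection $V\rightarrow W$ of type $(\delta,\epsilon)$ exists if and only if $(\delta\otimes\epsilon)(I_V)=I_W$. Moreover, $V^{i*}\cong V$ for even $i$ and $V^{i*}\cong V^*$ for odd $i$, and $I_{V^*}=\iota(I_V)$.
\end{lemma}

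\begin{proof}
The ring $B_V$ is a commutative $K$-subalgebra of $\End({}_KV)\cong M_2(K)$. If it consists of scalars, then $V\cong B_V^{\oplus2}$. Otherwise some $v$ and $bv$, with $b\in B_V$, form a left basis of $V$. Then $V$ is cyclic and faithful over $B_V$, so $V\cong B_V$. In particular $I_V$ determines $V$.

A semilinear bijection of type $(\delta,\epsilon)$ intertwines the actions of $z\in R$ and $(\delta\otimes\epsilon)(z)$, so it matches the annihilators as stated. Conversely, if they match, apply the induced isomorphism $B_V\rightarrow B_W$ to each coordinate. By (\ref{eqn.dual}), taking either dual flips the annihilator, which gives the last assertion.
\end{proof}

\begin{thm}\label{thm.lines}
The following are equivalent.
\begin{enumerate}
\item $\PP(V)$ and $\PP(W)$ are $k$-linearly equivalent.
\item For some $\delta,\epsilon\in\Gal$, the bimodule $V$ is isomorphic to $K_\delta\otimes W\otimes K_\epsilon$ or to $K_\delta\otimes W^*\otimes K_\epsilon$.
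\item The $\Gal^2$-orbit of $I_V$ contains $I_W$ or $\iota(I_W)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Corollary \ref{cor.shift} and Theorem \ref{thm.semilinear}, (1) holds exactly when there is a semilinear bijection between $V$ and some $W^{i*}$. By Lemma \ref{lemma.ann} we may take $i\in\{0,1\}$, and this condition is then (3). Factoring a semilinear bijection $W^{i*}\rightarrow V$ through a map $t_{\delta,\epsilon}$ shows that it is also (2).
\end{proof}

For the rest of this section suppose $k$ is perfect, so that $R$ is a product of fields. Let $G=\operatorname{Gal}(\overline{K}/K)$. For a $k$-embedding $\lambda:K\rightarrow\overline{K}$, let $\fm_\lambda$ be the kernel of $R\rightarrow\overline{K}$, $a\otimes b\mapsto a\lambda(b)$. This matches the orbits $\lambda^G$ bijectively with the maximal ideals of $R$. The field $R/\fm_\lambda$ is the composite $K(\lambda)$ of $K$ and $\lambda(K)$; as a bimodule it is denoted $V(\lambda)$. Since $B_V$ is a product of fields and has dimension at most two, exactly one of the following holds, with $\sigma,\tau\in\Gal$:
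\begin{enumerate}
\item[(a)] $I_V=\fm_\sigma$, $B_V=K$ and $V\cong K_\sigma\oplus K_\sigma$;
\item[(b)] $I_V=\fm_\sigma\cap\fm_\tau$ with $\sigma\neq\tau$, $B_V=K\times K$ and $V\cong K_\sigma\oplus K_\tau$;
\item[(c)] $I_V=\fm_\lambda$ with $[K(\lambda):K]=2$, $B_V=K(\lambda)$ and $V\cong V(\lambda)$.
\end{enumerate}
Let a bar denote an extension to an automorphism of $\overline{K}$. Applying $\overline{\delta}^{-1}$ to $\delta(a)\lambda\epsilon(b)$, and $\overline{\lambda}^{-1}$ to $\lambda(a)b$, gives
\begin{equation}\label{eqn.ideals}
(\delta\otimes\epsilon)^{-1}(\fm_\lambda)=\fm_{\overline{\delta}^{-1}\lambda\epsilon},\qquad
\iota(\fm_\lambda)=\fm_\mu\quad\text{with }\mu=\overline{\lambda}^{-1}|_K.
\end{equation}

\begin{cor}\label{cor.lines}
Let $k$ be perfect. Then $\PP(V)$ and $\PP(W)$ are $k$-linearly equivalent if and only if one of the following holds.
\begin{enumerate}
\item $V$ and $W$ are both in case {\rm(a)}. Both categories are then equivalent to that of quasi-coherent sheaves on $\mathbb{P}^1_K$.
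\item Both are in case {\rm(b)}, and for some $\delta,\epsilon\in\Gal$ the set $\{\delta^{-1}\sigma\epsilon,\delta^{-1}\tau\epsilon\}$ equals $\{\sigma',\tau'\}$ or $\{\sigma'^{-1},\tau'^{-1}\}$.
\item Both are in case {\rm(c)}, and for some $\delta,\epsilon\in\Gal$ the orbit $(\overline{\delta}^{-1}\lambda\epsilon)^G$ equals $\lambda'^G$ or $\mu'^G$.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorem \ref{thm.lines} with (\ref{eqn.ideals}). In case (a) we may therefore take $V=K\oplus K$. Then $K$ acts centrally on each $V_i$, and we can successively choose bases $X,Y$ of the $V_i$ so that every $q_i$ is $X\otimes Y-Y\otimes X$. So $A$-modules are graded $K[X,Y]$-modules, and these modulo torsion are the quasi-coherent sheaves on $\mathbb{P}^1_K$ by Serre's theorem.
\end{proof}

\section{Automorphism groups}

Here $k$ is again arbitrary. Let $\Aut\PP(V)$ be the group of isomorphism classes of shift-free autoequivalences of $\PP(V)$. Let $\Aut V$ be the group of bimodule automorphisms of $V$ modulo the subgroup $Z$ of maps $v\mapsto avb$ with $a,b\in K^\times$. Let $\Stab V$ consist of the pairs $(\delta,\epsilon)\in\Gal^2$ with $K_{\delta^{-1}}\otimes V\otimes K_\epsilon\cong V$.

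Identify $V$ with $B_V^{\oplus r}$, so that $\Aut V=\operatorname{GL}_r(B_V)/Z$. By Lemma \ref{lemma.ann}, $\Stab V$ is the stabilizer of $I_V$, so it acts on $B_V$. Define
$$
\theta:(\Stab V)^{op}\rightarrow\Aut(\Aut V)
$$
by letting $\theta(\delta,\epsilon)$ apply $(\delta\otimes\epsilon)^{-1}$ to each matrix entry.

\begin{thm}\label{thm.aut}
There is an isomorphism
$$
\Aut\PP(V)\cong\Aut V\rtimes_\theta(\Stab V)^{op}.
$$
If $k$ is perfect, the factors in cases {\rm(a)}, {\rm(b)} and {\rm(c)} are as follows.
\begin{enumerate}
\item[(a)] $\Aut V\cong\operatorname{PGL}_2(K)$ and $\Stab V=\{(\delta,\sigma^{-1}\delta\sigma)\}\cong\Gal$. The map $\theta(\delta,\epsilon)$ applies $\delta^{-1}$ to the entries.
\item[(b)] $\Aut V\cong(K^\times\times K^\times)/\{(a\sigma(b),a\tau(b))\mid a,b\in K^\times\}$, and $\Stab V$ is defined by $\{\delta^{-1}\sigma\epsilon,\delta^{-1}\tau\epsilon\}=\{\sigma,\tau\}$. The map $\theta(\delta,\epsilon)$ applies $\delta^{-1}$ to both coordinates, and also exchanges them if $\delta^{-1}\sigma\epsilon=\tau$.
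\item[(c)] $\Aut V\cong K(\lambda)^\times/K^\times\lambda(K)^\times$, and $\Stab V$ is defined by $(\overline{\delta}^{-1}\lambda\epsilon)^G=\lambda^G$. The map $\theta(\delta,\epsilon)$ is induced by the inverse of the automorphism $a\lambda(b)\mapsto\delta(a)\lambda\epsilon(b)$ of $K(\lambda)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm.semilinear}, $\Aut\PP(V)\cong\Gamma/Z$, where $\Gamma$ is the group of semilinear bijections of $V$. Sending an element of $\Gamma$ of type $(\delta^{-1},\epsilon^{-1})$ to $(\delta,\epsilon)$ is a homomorphism $\Gamma\rightarrow(\Stab V)^{op}$ with kernel $\operatorname{GL}_r(B_V)$. It has a homomorphic section, which sends $(\delta,\epsilon)$ to the map applying $(\delta\otimes\epsilon)^{-1}$ to each coordinate of $B_V^{\oplus r}$. Conjugation by this map applies $(\delta\otimes\epsilon)^{-1}$ to matrix entries. Dividing by $Z$ gives the semidirect product.

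In the three cases, $(B_V,r)$ is $(K,2)$, $(K\times K,1)$ and $(K(\lambda),1)$. The image of $a\otimes b$ in $B_V$ is respectively $a\sigma(b)$, $(a\sigma(b),a\tau(b))$ and $a\lambda(b)$. This gives $\Aut V$ and $\theta$, while (\ref{eqn.ideals}) gives $\Stab V$.
\end{proof}

\end{document}
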